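\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{braket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Exponentially accurate incoherent qubit control with an inefficient detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A slowly rotating measurement drags a qubit to a target state, with an error that falls only as the inverse of the available time. We show that feeding the detector signal back onto the measurement angle makes the error fall exponentially, at rate $\eta\Gamma_D/2$, where $\Gamma_D$ is the measurement-induced dephasing rate and $\eta$ is any detection efficiency. The protocol needs no Hamiltonian, no post-selection and no knowledge of the initial state. We also prove a speed limit for all adaptive measurement strategies, equal to $\eta\Gamma_D/(1+\eta)$ for $\eta\ge1/3$. The rate $\eta\Gamma_D/2$ is optimal through first order in the loss $1-\eta$, a second protocol is optimal as $\eta\to0$, and at every efficiency an explicit protocol reaches at least two thirds of the limit.
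\end{abstract}

\maketitle

Measurement back-action can steer a quantum system without any applied drive~\cite{Aharonov}. Hacohen-Gourgy \emph{et al.}~\cite{HG} realized this by rotating the monitored observable of a superconducting qubit. Jumps out of the dragged eigenstate leave an error of order $1/(\Gamma_DT)$ after a time $T$, which they reduced by discarding runs. Optimized schedules~\cite{Shuang} keep this scaling, while shortcuts~\cite{Lewalle} avoid it by adding a Hamiltonian. Adapting the measurement to the record does better~\cite{Jacobs}. Tanaka and Yamamoto~\cite{TY} placed the axis halfway between the state and the target, and Martin~\cite{Martin} showed that this rule is optimal, with the error decaying at rate $\Gamma_D/2$. These results concern pure states and a perfect detector, whereas the experiment had efficiency $\eta=0.49$. For $\eta<1$, Liu \emph{et al.}~\cite{Liu} recently proved that the mean impurity decays at best at rate $\eta\Gamma_D$. To our knowledge, $\min(\eta,1/2)\Gamma_D$ is therefore the best available ceiling for measurement-only control, and it has not been established how much of it survives once a lossy measurement must also move the state.

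In this Letter, we give explicit feedback laws with proven exponential rates for every $0<\eta<1$, and a speed limit that lies strictly below this ceiling. The bounds determine the optimal rate asymptotically for both poor and good detectors, and to within a factor of $3/2$ in between. All results are analytical, and full proofs are in the supplemental material.

We use the model of Ref.~\cite{HG}, with the axes relabeled so that the target is the $+1$ eigenstate $\ket0$ of $\sigma_z$. Monitoring $\sigma_{\bm n}=\bm n\cdot\bm\sigma$ gives the It\^o equations~\cite{WM}
\begin{align}
d\rho&=\frac{\Gamma_D}{2}(\sigma_{\bm n}\rho\sigma_{\bm n}-\rho)\,dt
+\sqrt{\frac{\eta\Gamma_D}{2}}\,\mathcal H[\sigma_{\bm n}]\rho\,dW,\nonumber\\
dY&=\sqrt{2\eta\Gamma_D}\,\langle\sigma_{\bm n}\rangle\,dt+dW,
\label{eq:SME}
\end{align}
where $\mathcal H[X]\rho=X\rho+\rho X-2\langle X\rangle\rho$, $W$ is a Wiener process and $Y$ is the record. A strategy chooses the unit vector $\bm n(t)$ from the past record and from independent randomness. Its error is $P_e(T)=\E\bra1\rho(T)\ket1$, averaged over all runs. Our protocols need only the single angle available in Ref.~\cite{HG}, with $\sigma_\delta=\sigma_z\cos\delta+\sigma_x\sin\delta$.

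The simplest protocol draws $\delta(0)$ uniformly from $(0,\pi)$ and lets the record drive $\xi=\cot\delta$ directly,
\begin{equation}
d\xi=\sqrt{\frac{\eta\Gamma_D}{2}(1+\xi^2)}\;dY .
\label{eq:law}
\end{equation}
For every initial state and every $T$, it achieves
\begin{equation}
P_e(T)\le\frac{2-\eta}{1-\eta}\,e^{-\eta\Gamma_DT/2}.
\label{eq:main}
\end{equation}
At $\eta=1$, Eq.~(\ref{eq:law}) is the equation of motion of the halfway axis of Refs.~\cite{TY,Martin}. For $\eta<1$ the controller still stores one number, and does not reconstruct the mixed conditional state.

The mechanism is that both measurement eigenstates lead to the target. If the qubit occupies the $+1$ eigenstate, the signal is positive on average and pushes $\delta$ to $0$. If it occupies the $-1$ eigenstate, the signal pushes $\delta$ to $\pi$, where that eigenstate is $\ket0$. A quantum jump thus reverses the direction of dragging without spoiling the run. Quantitatively, the joint evolution of qubit and controller has the exact positive eigenmode
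\begin{equation}
\varrho(\xi)=\sigma_\delta\ket0\!\bra0\sigma_\delta+(1-\eta)\ket0\!\bra0 ,
\label{eq:mode}
\end{equation}
which decays at rate $\eta\Gamma_D/2$. A multiple of it dominates every initial qubit state, and this gives Eq.~(\ref{eq:main}).

The law can be sharpened. For $1\le R\le3/2$, set $\cot\delta=(R+1)\xi/2$ and
\begin{equation}
\frac{d\xi}{1+R\xi^2}=\sqrt{\frac{\eta\Gamma_D}{2}}\sin\delta\,dY+b\,\Gamma_D\,\xi\sin^2\!\delta\,dt,
\label{eq:lawR}
\end{equation}
with $\xi(0)$ uniform on $[-1,1]$ and the constant $b$ given in Eq.~(\ref{eq:par}). Then $P_e(T)=O(e^{-\Lambda_R\Gamma_DT})$, where
\begin{equation}
\Lambda_R=\frac{4R(1-H)}{8R+(R-1)^2}
\label{eq:LR}
\end{equation}
and $H\in(0,1)$ solves $H^2+\eta RH=1-\eta$. The case $R=1$ recovers Eq.~(\ref{eq:law}) and $\Lambda_1=\eta/2$.

For a poor detector it is better to monitor $\sigma_z$, and to switch briefly to $\sigma_x$ whenever the evidence against the target reaches a threshold. This resembles the stabilization scheme of Cardona \emph{et al.}~\cite{Cardona}, with their noisy Hamiltonian replaced by a measurement. With a suitable threshold we obtain
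\begin{equation}
P_e(T)\le\sqrt3\,e^{-\Lambda_{\rm th}\Gamma_DT},\qquad
\Lambda_{\rm th}=\frac{\eta}{1+4\eta}.
\label{eq:th}
\end{equation}

We now turn to the speed limit. Allow $\bm n$ to point anywhere on the sphere, and allow the strategy to depend on $T$ and on the initial state. Every such strategy obeys
\begin{equation}
P_e(T)\ge P_e(0)^2\,e^{-\Lambda_{\max}\Gamma_DT-C(1+\sqrt{\Gamma_DT})},
\label{eq:limit}
\end{equation}
where $C$ depends only on $\eta$, and
\begin{equation}
\Lambda_{\max}=
\begin{cases}
\eta(1+6\eta)/(1+3\eta)^2, & 0<\eta\le1/3,\\[2pt]
\eta/(1+\eta), & 1/3\le\eta<1.
\end{cases}
\label{eq:Lmax}
\end{equation}
The limit comes from a competition between motion and purity. The state moves toward the target on average only if the axis is tilted away from it, and the undetected part of that tilted measurement mixes the state. With free unitaries one could purify at rate $\eta\Gamma_D$ and rotate at the end~\cite{Liu}. Since $\Lambda_{\max}<\min(\eta,1/2)$, giving up the Hamiltonian has a strictly positive cost at every efficiency, as does any detection loss.

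Fix an initial state other than the target, and let $\Lambda_*$ be any limit point of $-\ln[\inf P_e(T)]/(\Gamma_DT)$ as $T\to\infty$, with the infimum over strategies. The results above give $\frac23\Lambda_{\max}\le\Lambda_*\le\Lambda_{\max}$. The rate is fixed asymptotically in two regimes:
\begin{itemize}
\item[(i)] $\eta\to0$, where $\Lambda_*=\eta+O(\eta^2)$ and the threshold protocol is optimal to leading order, and
\item[(ii)] $\eta\to1$, where $\Lambda_*=\eta/2+o(1-\eta)$ and Eq.~(\ref{eq:law}) is optimal through first order in the loss.
\end{itemize}
Statement (i) follows from Eqs.~(\ref{eq:th}) and (\ref{eq:Lmax}). Statement (ii) requires a finer speed limit, which we prove separately.

At the efficiency $\eta=0.49$ of Ref.~\cite{HG}, the choice $R=3/2$ gives $0.276\le\Lambda_*\le0.329$, compared with the earlier ceiling of $0.49$. To gauge the gain, consider flipping the qubit with error $10^{-3}$. Uniform dragging at angular velocity $\Omega=\pi/T$ has jump rate $\Omega^2/(2\Gamma_D)$~\cite{HG}, and needs $\Gamma_DT\approx4900$. Equation~(\ref{eq:main}) guarantees the same error at $\Gamma_DT=33$, with no runs discarded.

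The exact value of $\Lambda_*$ at intermediate efficiency remains open. Our model also omits loop delay, finite bandwidth and intrinsic decoherence, which would set an error floor in a real device. The protocols do extend unchanged to larger systems if $\sigma_z$ and $\sigma_x$ are replaced by two anticommuting Pauli strings. They then transfer one eigenspace to another without disturbing the observables that commute with both. This may be useful for measurement-driven gates, where record-dependent steering has recently been considered~\cite{Lanka}.

\begin{thebibliography}{99}
\bibitem{Aharonov} Y. Aharonov and M. Vardi, Phys. Rev. D \textbf{21}, 2235 (1980).
\bibitem{HG} S. Hacohen-Gourgy, L. P. Garc\'ia-Pintos, L. S. Martin, J. Dressel, and I. Siddiqi, Phys. Rev. Lett. \textbf{120}, 020505 (2018).
\bibitem{Shuang} F. Shuang \emph{et al.}, Phys. Rev. A \textbf{78}, 063422 (2008).
\bibitem{Lewalle} P. Lewalle, Y. Zhang, and K. B. Whaley, PRX Quantum \textbf{5}, 020366 (2024).
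\bibitem{Jacobs} K. Jacobs, New J. Phys. \textbf{12}, 043005 (2010).
\bibitem{TY} S. Tanaka and N. Yamamoto, Phys. Rev. A \textbf{86}, 062331 (2012).
\bibitem{Martin} L. S. Martin, \emph{Quantum feedback for measurement and control}, arXiv:2004.09766, Sec.~7.2.
\bibitem{Liu} J. Liu, Z. Wang, F. Li, and D. Ma, arXiv:2607.09118.
\bibitem{WM} H. M. Wiseman and G. J. Milburn, \emph{Quantum Measurement and Control} (Cambridge University Press, 2009).
\bibitem{Cardona} G. Cardona, A. Sarlette, and P. Rouchon, Automatica \textbf{112}, 108719 (2020).
\bibitem{Lanka} A. Lanka, J. Garcia-Nila, and T. A. Brun, arXiv:2603.02552.
\bibitem{QFP} B. Annby-Andersson \emph{et al.}, Phys. Rev. Lett. \textbf{129}, 050401 (2022).
\end{thebibliography}

\onecolumngrid
\section{Supplemental Material}

Throughout, $\Gamma_D=1$, $0<\eta<1$ and $k=\sqrt{2\eta}$.

\subsection{Direct feedback}

We prove Eqs.~(\ref{eq:main}) and (\ref{eq:LR}). Write $\Lambda=\Lambda_R$ and define
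\begin{equation}
J=\frac{(R-1)^2}{8R}\Lambda,\quad
J'=J+\frac\eta2(2-R),\quad
\gamma=\frac{(R-1)(1-H)-4J}{2\eta R(1+2H)},\quad
b=\frac\eta2(R-1-\gamma R)-J .
\label{eq:par}
\end{equation}
Then $\Lambda+J=(1-H)/2$. For $R\le3/2$ we have $4J\le\Lambda(R-1)/6$. Together with $1-H\ge2\Lambda$ and $1+2H\le3$, this gives
\begin{equation}
\gamma\ge\frac{11\Lambda(R-1)}{36\eta R}\ge0,\qquad J'\ge\frac\eta4 .
\label{eq:gam}
\end{equation}

We use the linear form of Eq.~(\ref{eq:SME})~\cite{WM}, in which $Y$ is a Wiener process and the unnormalized state obeys $d\tilde\rho=\frac12(\sigma_\delta\tilde\rho\sigma_\delta-\tilde\rho)dt+\sqrt{\eta/2}\,\{\sigma_\delta,\tilde\rho\}dY$. Equation~(\ref{eq:lawR}) has the form $d\xi=a\,dt+s\,dY$ with Lipschitz coefficients and $s>0$, so it has a unique solution that never explodes. By It\^o's rule, the joint density of qubit and controller has the generator
\begin{equation}
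\mathcal F\varrho=\tfrac12(\sigma_\delta\varrho\sigma_\delta-\varrho)
-\partial_\xi\big(a\varrho+\sqrt{\eta/2}\,s\{\sigma_\delta,\varrho\}\big)
+\tfrac12\partial_\xi^2(s^2\varrho).
\end{equation}
Joint equations of this type appear in Ref.~\cite{QFP}. We construct a positive $\varrho$ with $\mathcal F\varrho\le-\Lambda\varrho$.

Let $N=1+R\xi^2$ and $\Delta=-(R-1)\xi/2$, so that $1/\sin^2\delta=N+\Delta^2$. With $\ket\phi=\xi\ket0+\ket1$, put
\[
\mathsf a=\ket\phi\!\bra\phi,\qquad
\mathsf c=\ket\phi\!\bra0+\ket0\!\bra\phi,\qquad
\mathsf o=\ket0\!\bra0 ,
\]
so that $\partial_\xi\mathsf a=\mathsf c$ and $\partial_\xi\mathsf c=2\mathsf o$. The operator $A=\sigma_\delta/\sin\delta$ acts as $A\ket\phi=\Delta\ket\phi+N\ket0$ and $A\ket0=\ket\phi-\Delta\ket0$. Take
\begin{equation}
\varrho=(N+\Delta^2)P,\qquad P=N^{-\gamma-2}\mathsf a+HN^{-\gamma-1}\mathsf o .
\end{equation}
Then $\mathcal F\varrho=\frac12[APA-(N+\Delta^2)P]+\partial_\xi\mathcal J$, where
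\begin{align*}
\tfrac12[APA-(N+\Delta^2)P]&=\tfrac12(1-H)N^{-\gamma-1}(-\mathsf a+\Delta\mathsf c+N\mathsf o),\\
\mathcal J&=-b\xi NP-\tfrac\eta2N\{A,P\}+\tfrac\eta4\partial_\xi(N^2P)\\
&=J\xi N^{-\gamma-1}\mathsf a-\tfrac\eta4(1+2H)N^{-\gamma}\mathsf c+HJ'\xi N^{-\gamma}\mathsf o .
\end{align*}
The coefficient of $\mathsf c$ in $\mathcal F\varrho$ is $\xi N^{-\gamma-1}[J-\frac14(R-1)(1-H)+\frac\eta2\gamma R(1+2H)]$, which vanishes by the choice of $\gamma$. The equation for $H$ gives $\frac12(1-H)-\frac\eta2(1+2H)+HJ'=-H\Lambda$. Hence
\begin{equation}
\mathcal F\varrho=-N^{-\gamma-2}\big[\Lambda N+2(1+\gamma)RJ\xi^2\big]\mathsf a
-HN^{-\gamma-1}\big[\Lambda N+2\gamma RJ'\xi^2\big]\mathsf o .
\end{equation}
Both brackets are at least $\Lambda(N+\Delta^2)$. For the first, $2RJ=\Lambda(R-1)^2/4$. For the second, Eq.~(\ref{eq:gam}) gives $2\gamma RJ'\ge\frac{11}{72}\Lambda(R-1)\ge\Lambda(R-1)^2/4$. Thus $\mathcal F\varrho\le-\Lambda\varrho$. At $R=1$ equality holds and $\varrho$ is Eq.~(\ref{eq:mode}).

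Since $\Tr\varrho$ need not be integrable, we compare on a bounded interval. Let $0\le\varphi\le1$ be smooth and supported in $(-\ell,\ell)$. Define $M_T(\xi)\ge0$ by letting $\Tr[M_T(\xi)\rho]$ be the mean of $\varphi(\xi_T)\bra1\tilde\rho_T\ket1$ for a start at $(\xi,\rho)$, with runs that leave $(-\ell,\ell)$ counted as zero. By the Feynman--Kac formula, $M$ is the classical solution of $\partial_TM=\mathcal F^\dagger M$ with $M(\pm\ell)=0$. This is a uniformly parabolic system with smooth coefficients and scalar principal part. Positivity implies $\pm\partial_\xi M(\pm\ell)\le0$, so
\[
\frac{d}{dT}\int_{-\ell}^{\ell}\Tr(\varrho M)\,d\xi
=\int_{-\ell}^{\ell}\Tr(M\mathcal F\varrho)\,d\xi
+\Big[\tfrac12s^2\Tr(\varrho\,\partial_\xi M)\Big]_{-\ell}^{\ell}
\le-\Lambda\int_{-\ell}^{\ell}\Tr(\varrho M)\,d\xi .
\]
Now let $\ell\to\infty$ and $\varphi\uparrow1$. If the density $p$ of $\xi(0)$ satisfies $p(\xi)\openone\le C_0\varrho(\xi)$, monotone convergence gives, for every initial qubit state,
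\begin{equation}
P_e(T)\le C_0e^{-\Lambda T}\int(N+\Delta^2)N^{-\gamma-2}\,d\xi .
\end{equation}
The integral is finite. Because $\varrho$ is continuous and positive definite, the uniform density on $[-1,1]$ is admissible, which proves Eq.~(\ref{eq:LR}). At $R=1$ the integral equals $\pi$, and the smallest eigenvalue of $\varrho$ is at least $\det\varrho/\Tr\varrho=(1-\eta)/[(2-\eta)(1+\xi^2)]$. A uniform angle has $p=1/[\pi(1+\xi^2)]$, and Eq.~(\ref{eq:main}) follows.

\subsection{Threshold protocol}

For a fixed rule, $P_e$ is a positive linear functional of $\rho(0)$, and $\rho(0)\le\openone$. It therefore suffices to treat $\rho(0)=\openone/2$ and double the resulting bound.

Let $z$ be the mean of $\sigma_z$ conditioned on the retained record, and set $\kappa_0^2=4\eta/(1+4\eta)$. Monitor $\sigma_z$, so that $dz=k(1-z^2)dW$. Whenever $z=-\kappa_0/2$, monitor $\sigma_x$ for a fixed time $\tau_0$ and ignore the outcome, so that $\dot z=-z$. Consider
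\[
F(z)=(1-z)^{(1+\kappa_0)/2}(1+z)^{(1-\kappa_0)/2}.
\]
While $\sigma_z$ is monitored, its drift is $\eta(1-z^2)^2F''=-\eta(1-\kappa_0^2)F=-\Lambda_{\rm th}F$. While $\sigma_x$ is monitored, $d\ln F/dt=z(\kappa_0+z)/(1-z^2)$. At the threshold this is strictly less than $-\kappa_0^2/4=-\Lambda_{\rm th}$, and we choose $\tau_0$ small enough that it stays so. Then $\E F(z_T)\le e^{-\Lambda_{\rm th}T}$. Since $z\ge-1/2$, we have $1-z\le\sqrt3F$, which proves Eq.~(\ref{eq:th}).

\subsection{Speed limit}

We prove Eq.~(\ref{eq:limit}). For the Bloch vector $\bm r=(x,y,z)$, define
\[
q=1-z,\quad m=1-r^2,\quad u=\bm n\cdot\bm r,\quad \bm v=\bm r-u\bm n,\quad
S^2=1-n_z^2,\quad \nu=-v_z/q,\quad B=(u-n_z)/q .
\]
Thus $P_e=\E q/2$, $m\le2q$ and $1-u^2=m+v^2$. Equation~(\ref{eq:SME}) reads $d\bm r=-\bm v\,dt+k(\bm n-u\bm r)dW$, whence
\begin{equation}
dq=-\nu q\,dt+kq(B-u)\,dW,\qquad
dm=[2(1-\eta)v^2-2\eta m(1-u^2)]\,dt-2kum\,dW .
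\label{eq:qm}
\end{equation}
In particular, $m$ stays positive once it is positive. The identity $(1-un_z)^2-(u-n_z)^2=(1-u^2)S^2$ becomes $q^2[(1-\nu)^2-B^2]=(m+v^2)S^2$. Since $|v_z|\le vS$, we get
\begin{equation}
q^2\nu^2\le v^2S^2,\qquad B^2+mS^2/q^2\le1-2\nu .
\label{eq:geo}
\end{equation}
Also $|\bm r-\hat{\bm z}|\le\sqrt{2q}$ and $q(u-B)=mn_z+(\bm r\times\bm n)\cdot(\bm r\times\hat{\bm z})$, so
\begin{equation}
S\le v+\sqrt{2q},\qquad q|B-u|\le m+v\sqrt{2q}.
\label{eq:geo2}
\end{equation}
The estimates below are uniform over strategies, so they also hold conditionally from any stopping time.

\emph{A combination of error and impurity.} Let $0<\kappa<1$, $\mu=1-\kappa$ and $V=m^{\mu/2}q^\kappa$. For $m>0$, Eq.~(\ref{eq:qm}) shows that the drift of $V$, divided by $V$, is
\[
-\mu\eta+\mu(1-\eta)\frac{v^2}{m}-\kappa\nu-\eta\kappa\mu B^2 .
\]
For any $c\ge\eta\kappa\mu$, Eq.~(\ref{eq:geo}) bounds this from below by
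\[
-(\mu\eta+c)+\mu(1-\eta)\frac{v^2}{m}+c\,\frac{mS^2}{q^2}-|\kappa-2c|\,\frac{vS}{q}.
\]
The last three terms have a nonnegative sum if $(\kappa-2c)^2\le4c\mu(1-\eta)$.

For $\eta\ge1/3$ take $\kappa=2\eta/(1+\eta)$ and $c=\eta^2/(1+\eta)$. This condition is then an equality, and $c\ge\eta\kappa\mu$ is equivalent to $\eta\ge1/3$. For $\eta\le1/3$ take $\kappa=3\eta/(1+3\eta)$ and $c=\eta\kappa\mu$. The condition is then $(3\eta-1)(5\eta+1)\le0$. In both cases $\mu\eta+c=\Lambda_{\max}$. As $V$ is bounded, we conclude that
\begin{equation}
e^{\Lambda_{\max}t}V_t\ \text{is a submartingale},\qquad \eta(1-\kappa^2)\le\Lambda_{\max}.
\label{eq:sub}
\end{equation}
This does not yet bound the error, because $V$ vanishes on pure states and can greatly exceed $q$ near the target. The next two estimates deal with these problems.

\emph{Motion creates impurity.} Set $\theta=2^{-10}(1-\eta)/(1+T)^2$. Start from any state with $q_0>0$, and fix a deadline $\tau\le T$. Let $t_*$ be the first time at which $m\ge\theta q_0$, $|q-q_0|\ge q_0/2$, or $t=\tau$. We claim that with probability at least $1/2$,
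\begin{equation}
q_{t_*}\ge q_0/2,\quad\text{and either}\quad m_{t_*}\ge\theta q_0\quad\text{or}\quad t_*=\tau .
\label{eq:imp}
\end{equation}
This is immediate if $m_0\ge\theta q_0$. Otherwise $m\le\theta q_0$ and $q\le2q_0$ up to $t_*$, and the equation for $m$ gives
\[
I:=\E\int_0^{t_*}v^2dt\le\frac{\theta q_0(1+2T)}{2(1-\eta)}\le\frac{2^{-10}q_0}{1+T}.
\]
Equations~(\ref{eq:qm})--(\ref{eq:geo2}), the Cauchy--Schwarz inequality and the It\^o isometry then give
\[
\E|q_{t_*}-q_0|\le I+2\sqrt{q_0TI}+\sqrt2\big(\theta q_0\sqrt T+2\sqrt{q_0I}\big)\le q_0/4 .
\]
Markov's inequality proves the claim.

\emph{Small impurities persist.} We next show that for $m_0>0$ and a constant $C_1(\eta)$,
\begin{equation}
\E m_\tau\ge e^{-C_1\sqrt\tau}\,\Pi(m_0,\tau),\qquad
\Pi(m,\tau)=\min\big\{e^{-\eta(1+\kappa)^2\tau},\;m\,e^{-\eta\mu^2\tau}\big\}.
\label{eq:tail}
\end{equation}
The argument adapts the change of measure of Ref.~\cite{Liu} to exponentially small $m_0$. Consider the measure under which $dW'=dW+(1+\kappa)ku\,dt$ is a Wiener increment. Its relative entropy with respect to the physical measure is at most $\eta(1+\kappa)^2\tau$. Jensen's inequality gives $\ln\E m_\tau\ge-\E'L_\tau-\eta(1+\kappa)^2\tau$, where $L=-\ln m$.

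Under the new measure, $L$ has noise $2ku\,dW'$ and drift
\[
-4\eta\kappa+2\eta(1+2\kappa)(m+v^2)-2(1-\eta)v^2/m\;\le\;-4\eta\kappa+C_2e^{-L},
\]
with $C_2=18/(1-\eta)$. To check the inequality, treat $m\le(1-\eta)/3$ and $m>(1-\eta)/3$ separately. Let $w=(L_0-4\eta\kappa\tau)_+$ and $Z_t=L_t-4\eta\kappa(\tau-t)-w$. Then $Z_0\le0$ and $Z_+\le L$, so the drift of $Z_+^2$ is at most $2C_2Z_+e^{-Z_+}+8\le C_2+8$. Localization and Fatou's lemma give $\E'L_\tau\le w+\sqrt{(C_2+8)\tau}$, which is Eq.~(\ref{eq:tail}).

The function $\Pi$ increases with $m$, decreases with $\tau$, and is at most $m$. Combining Eqs.~(\ref{eq:imp}) and (\ref{eq:tail}) with $q\ge m/2$ therefore gives, at any stopping time $t\le T$,
\begin{equation}
\E_t\,q_T\ge\tfrac14e^{-C_1\sqrt T}\,\Pi(\theta q_t,T-t),
\label{eq:comb}
\end{equation}
where $\E_t$ is the conditional mean.

\emph{Completion of the bound.} Apply Eq.~(\ref{eq:imp}) from time $0$ with deadline $T$. With probability at least $1/2$, either $q_T\ge q_0/2$, or at some time $t_1$ we have $q\ge q_0/2$ and $m\ge\theta q_0$. In the second case $V_{t_1}\ge\theta q_0$. Let $t_2$ be the first time $t\ge t_1$ with $q_t\le2e^{-4\eta\kappa(T-t)}$. Then $t_2\le T$, and with $\tau=T-t_2$,
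\[
\tfrac12q_0e^{-4\eta\kappa\tau}\le q_{t_2}\le2e^{-4\eta\kappa\tau}.
\]
The upper inequality gives $\Pi(\theta q_{t_2},\tau)=\theta q_{t_2}e^{-\eta\mu^2\tau}$. The lower one, with $V\le2q^{1-\mu/2}$, gives $q_{t_2}\ge\frac14q_0V_{t_2}e^{-2\eta\kappa\mu\tau}$. Since $\eta\mu^2+2\eta\kappa\mu=\eta(1-\kappa^2)\le\Lambda_{\max}$, Eq.~(\ref{eq:comb}) becomes
\[
\E_{t_2}q_T\ge\tfrac1{16}\theta q_0\,e^{-C_1\sqrt T}\,V_{t_2}e^{-\Lambda_{\max}(T-t_2)} .
\]
Optional stopping in Eq.~(\ref{eq:sub}) now yields $\E q_T\ge\frac1{32}\theta^2q_0^2\,e^{-\Lambda_{\max}T-C_1\sqrt T}$, which proves Eq.~(\ref{eq:limit}).

\subsection{Nearly efficient detection}

We prove statement (ii). The lower bound on $\Lambda_*$ is Eq.~(\ref{eq:main}). For the upper bound, put $\varepsilon=1-\eta$ and $D=\frac12-\nu\ge0$, and fix a small $\omega>0$.

For a function $\Phi$ of the state, let $\mathcal A\Phi$ be its drift when $dW$ is replaced by $dW+k(B-u)dt$. By It\^o's rule, the drift of $qe^\Phi$ is at least $qe^\Phi(-\frac12+D+\mathcal A\Phi)$. For all small $\varepsilon$, we construct a smooth $\Phi$ on $q>0$, bounded above, such that for every state and axis
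\begin{equation}
D+\mathcal A\Phi\ge\varepsilon(\tfrac12-3\omega).
\label{eq:goal}
\end{equation}
Then $e^{(\eta/2+3\omega\varepsilon)t}qe^\Phi$ is a submartingale, and $\Lambda_*\le\eta/2+3\omega\varepsilon$. As $\omega$ is arbitrary, this proves (ii).

Use the coordinates $\bm\zeta=(x,y)/q$ and $h=m/q^2$, for which $2/q=1+\zeta^2+h$. Let $\perp$ denote the $xy$ part of a vector. Direct calculation gives
\[
\mathcal A\ln q=-\nu+\eta(B-u)^2,\qquad
\mathcal Ah=\frac{2\varepsilon v^2}{q^2}+2h(\nu-\eta+\eta B^2),\qquad
\mathcal A\bm\zeta=\nu\bm\zeta-\frac{\bm v_\perp}{q}.
\]
The noise coefficients of $h$ and $\bm\zeta$ are $-2kBh$ and $k(\bm n_\perp/q-B\bm\zeta)$. From $un_z\le(r+z)/2$ and Eq.~(\ref{eq:geo}),
\begin{equation}
D\ge\frac{1-r}{2q}\ge\frac{h}{2(1+\zeta^2+h)},\qquad D\ge\frac{B^2}{2}.
\label{eq:D}
\end{equation}
When $D=0$, the state is pure and $\bm r=2n_z\bm n-\hat{\bm z}$. Then $v^2/q^2=(1+\zeta^2)/4$, $\mathcal A\bm\zeta=0$, and the noise of $\bm\zeta$ is radial. If also $\varepsilon=0$, then $\mathcal A$ acts on smooth even functions of $\zeta$ as $\mathcal A_0=\frac14(1+\zeta^2)\partial_\zeta^2$.

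We need two auxiliary functions on the real line. Let $g=1/[2(1+\zeta^2)]$ and $G_*=\int_0^\infty e^{-t}e^{t\mathcal A_0}g\,dt$. This function is smooth, even and positive, vanishes at infinity, and solves $G_*-\mathcal A_0G_*=g$. The semigroup is symmetric for the weight $1/(1+\zeta^2)$, and it multiplies $1+\zeta^2$ by $e^{t/2}$. Hence
\[
\int G_*\,d\zeta=\int_0^\infty e^{-t/2}dt\int g\,d\zeta=\pi .
\]
Set $G=(1-\omega)\Psi(G_*)$, where $\Psi$ is smooth and convex, vanishes near $0$, and has $0\le\Psi'\le1$. Convexity gives $\Psi(G_*)-\mathcal A_0\Psi(G_*)\le\Psi'(G_*)g$. Taking $\Psi$ close to the identity, we obtain a compactly supported $G\ge0$ with
\begin{equation}
G-\mathcal A_0G\le(1-\omega)g,\qquad
\bar G:=\frac1{2\pi}\int G\,d\zeta\in[\tfrac12-\omega,\tfrac12].
\label{eq:G}
\end{equation}
Next let $f$ be an even solution of $\mathcal A_0f=\bar G-\frac12(1+\zeta^2)G$. For large $\zeta$ we have $f'=-4\bar G\arctan(1/\zeta)$. With a suitable additive constant, $f_1=f+2\bar G\ln(1+\zeta^2)$ is therefore $O(\zeta^{-2})$, with derivatives $O(\zeta^{-3})$ and $O(\zeta^{-4})$. For large $K$, a smooth cutoff gives $f_K$ supported in $|\zeta|<K$ with $|\mathcal A_0(f_K-f_1)|\le\omega$. We also take $K$ beyond the support of $G$.

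Let $\chi(h)$ be a smooth cutoff equal to $1$ for $h\le1$ and $0$ for $h\ge2$. Let $\psi=hh_0/(h+h_0)$, and define
\begin{equation}
\Phi=2\varepsilon\bar G\ln q+\chi(h)\big[\varepsilon f_K(\zeta)+\psi(h)G(\zeta)\big].
\end{equation}
We will use $h\psi'\le\psi\le\min(h,h_0)$, $h^2|\psi''|\le2\psi$ and $1-2h/h_0\le\psi'\le1$. After $K$, we choose a small threshold $D_0$, then $h_0$, and finally $\varepsilon$. There are three cases.

First suppose $D\le D_0$ and $\zeta\le K$. By Eq.~(\ref{eq:D}), $h$ and $B$ are small and $\chi=1$. By compactness, the coefficients of $\mathcal A$ are uniformly close to values that they take at $D=\varepsilon=0$. Write $o(1)$ for terms that vanish as $D_0,\varepsilon\to0$, uniformly in $h_0$. Then
\begin{align*}
\mathcal A(\psi G)&=\tfrac12\varepsilon\psi'(1+\zeta^2)G-h\psi'G+\psi\mathcal A_0G+o(1)(h+\varepsilon),\\
\mathcal A(2\bar G\ln q+f_K)&\ge\bar G-\tfrac12(1+\zeta^2)G-\omega+o(1).
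\end{align*}
Equation~(\ref{eq:G}) gives $-h\psi'G+\psi\mathcal A_0G\ge-(1-\omega)hg$, and Eq.~(\ref{eq:D}) gives $D\ge hg\,[1-o(1)]$. For small $D_0$ and $\varepsilon$, it follows that
\[
D+\mathcal A\Phi\ge\tfrac12\omega hg-\frac{\varepsilon h}{h_0}(1+\zeta^2)G+\varepsilon(\bar G-2\omega).
\]
The first term dominates the second once $\varepsilon/h_0$ is small, so Eq.~(\ref{eq:goal}) holds.

Second, suppose $D\le D_0$ and $\zeta>K$. Here $\mathcal A\Phi=2\varepsilon\bar G\,\mathcal A\ln q$ and $q\le2/K^2$. Since $un_z=z+q\nu\ge1-q$ and $B^2\le2D_0$, we have $\mathcal A\ln q\ge\frac12-\omega$ for large $K$ and small $D_0$ and $\varepsilon$. Equation~(\ref{eq:goal}) follows.

Finally, suppose $D>D_0$. We always have $\mathcal A\ln q\ge-\frac12$, and the remaining terms of $\Phi$ have compact support. The bounds on $\psi$ give $\mathcal A\Phi\ge-C_3(h_0+\varepsilon)$, with $C_3$ independent of $h_0$ and $\varepsilon$. Taking both small compared with $D_0/C_3$ completes the proof.

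\subsection{Comparison of the rates}

For $\eta\ge1/3$, $\Lambda_{\max}/\Lambda_1=2/(1+\eta)\le3/2$. For $\eta\le1/6$, the inequality $\Lambda_{\max}\le\frac32\Lambda_{\rm th}$ reduces to $21\eta^2+2\eta\le1$, which holds. In between, both $\Lambda_{\max}/\eta$ and $\Lambda_{3/2}/\eta=\frac{24}{49}(1+\frac32H)/(1+H)$ decrease with $\eta$. On $[1/6,1/5]$ they are at most $8/9$ and at least $0.595$, respectively. On $[1/5,1/3]$ they are at most $0.86$ and at least $0.58$. At every efficiency, one of the protocols therefore achieves a rate of at least $\frac23\Lambda_{\max}$.

\end{document}
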